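# A Short Proof of the Invariance of Covert Throughput in a Poisson Field of Interferers

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we revisit covert communication from a transmitter, Alice, to a receiver, Bob, who are observed by a warden, Willie, in a Poisson field of interferers. He, Yan, Zhou, and Jafarkhani showed that the covert throughput of the interference-limited network depends on neither the density nor the transmit power of the interferers. Their proof rests on infinite-series expressions for the interference distribution. We give a proof that uses only the definition of a Poisson point process. Dilating the plane about each receiver shows that the two parameters merely set the unit in which power is measured. The same few lines cover non-fading channels, all fading distributions, and all path loss exponents. We also recover the result that, in the presence of receiver noise, the covert throughput increases with both parameters.

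## Index Terms

Covert wireless communication, Poisson point process, scale invariance, shot noise, stochastic geometry.

## I. Introduction

A wireless user may need to conceal that a transmission takes place at all, and protecting the content of the message does not achieve this. Covert communication studies how fast information can be delivered reliably while a warden remains unable to detect the transmission. Over additive white Gaussian noise (AWGN) channels, only $\mathcal{O}(\sqrt{n})$ bits can be sent covertly in $n$ channel uses [1]. A positive rate becomes possible when the warden is uncertain about the power of his noise [2], [3] or of a jamming signal [4].

In a large network, other transmitters supply this uncertainty. He, Yan, Zhou, and Jafarkhani [5] modeled them by a homogeneous Poisson point process (PPP). Their main result is that the covert throughput of the interference-limited network is invariant to the density and the transmit power of the interferers, both without fading [5, Theorem 1] and with fading [5, Theorem 2]. The proof starts from the infinite-series density of power-law shot noise (see, e.g., [6]). It integrates the series term by term to obtain the covertness and reliability measures, and then compares the solutions of the resulting implicit equations at two densities.

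Zheng, Wang, Ng, and Yuan [7] later found a similar invariance for a multi-antenna transmitter, under Rayleigh fading and with a different throughput measure. Their analysis works from expressions derived through the Laplace transform of the interference. Thus, both works compute the performance measures first and obtain the invariance from the formulas.

In this work, we prove the invariance without computing any distribution. Our tool is the classical fact that a dilated PPP is a PPP, which is a special case of the mapping theorem [8]. Its use in wireless networks is well established. For example, it was used in [9, Lemma 3] to trade base station density for noise power in cellular networks, and in [10] to trade link length for interferer density. A recent scale invariance result for cellular networks appears in [11]. The matching rescaling of Alice's power and Willie's threshold is also known, since it is carried out inside the series in [5, Appendix B]. Our contribution is to apply the two rescalings directly to the definition of the covert throughput, which removes the need for the formulas. We are not aware of an earlier proof of the theorems of [5] along these lines.

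The paper makes two contributions.

1) We give one short, self-contained proof of Theorems 1 and 2 of [5]. It treats the density and the transmit power together, and it needs no series, transform, or moment condition. Neither Willie's optimal threshold nor Alice's optimal power has to be found.

2) As a supplement, we express the covert throughput with AWGN through two scalar quantities of the unit-density network. This recovers Corollaries 1 and 2 of [5].

We use the following notation: $\mathbb{P}$ and $\mathbb{E}$ denote probability and expectation, $\|x\|$ denotes the Euclidean norm of a point $x$, and $|B|$ denotes the area of a planar set $B$.

## II. System Model

We adopt the model of [5]. Alice, Bob, and Willie have fixed positions in the plane, and the distances from Alice to Bob and Willie are $d_{ab}>0$ and $d_{aw}>0$. The interferers form a homogeneous PPP $\Phi$ of density $\lambda_I>0$. That is, the number of interferers in a bounded Borel set $B$ is Poisson with mean $\lambda_I|B|$, and the numbers in disjoint sets are independent. Each interferer transmits with power $P_I>0$, and Alice chooses her power $P_a>0$. The path loss exponent is $\alpha\geq 2$.

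Let $j\in\{b,w\}$ index the two receivers. The signal power at receiver $j$ is $P_ag_j$, where $g_j=|h_{aj}|^2d_{aj}^{-\alpha}$ and $h_{aj}$ is the fading coefficient from Alice. The interference power at receiver $j$ is

$$\sigma_{v_j}^2=\sum_{i\in\Phi}P_I|h_{ij}|^2d_{ij}^{-\alpha}\in[0,\infty], \tag{1}$$

where $d_{ij}$ and $h_{ij}$ are the distance and the fading coefficient from interferer $i$.

For each $j$, the gains $|h_{ij}|^2$ are independent and identically distributed (i.i.d.) and independent of the locations. The coefficient $h_{aj}$ is independent of the locations and of these gains. The fading distributions are arbitrary but fixed, and the non-fading case is $h_{aj}=h_{ij}=1$. No assumption is made on the dependence between the two receivers. Until Section IV, the network is interference-limited, i.e., there is no receiver noise.

### A. Willie's Hypothesis Test

Willie knows $P_a$, $g_w$, and the distribution of $\sigma_{v_w}^2$, but not its realization. He compares his average received power with a threshold $\gamma>0$. In the limit of infinitely many samples, the sum of his false alarm and misdetection probabilities is [5, Eq. (13)]

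$$\xi=\begin{cases}0,&\text{if }\sigma_{v_w}^2\leq\gamma\leq\sigma_{v_w}^2+P_ag_w,\\ 1,&\text{otherwise.}\end{cases} \tag{2}$$

### B. Covertness Measure

For each value of $g_w$, Willie chooses $\gamma$ to minimize the mean of $\xi$. The average covert probability [5, Eq. (14)] is therefore

$$\bar{\xi}(P_a)=1-\mathbb{E}\left[\sup_{\gamma>0}\mathbb{P}\left(\sigma_{v_w}^2\leq\gamma\leq\sigma_{v_w}^2+P_ag_w\;\middle|\;g_w\right)\right]. \tag{3}$$

The supremum is a nondecreasing function of $g_w$, so the expectation is well defined.

### C. Reliability Measure

A transmission at rate $R>0$ is in outage when $\log_2(1+P_ag_b/\sigma_{v_b}^2)<R$. The connection outage probability [5, Eq. (16)] is

$$p_{\text{out}}^{\text{cn}}(P_a,R)=\mathbb{P}\left(P_ag_b<(2^R-1)\sigma_{v_b}^2\right). \tag{4}$$

### D. Covert Throughput

Fix $\epsilon,\delta\in(0,1)$. We call a pair $(P_a,R)$ *feasible* if

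$$\bar{\xi}(P_a)\geq 1-\epsilon\quad\text{and}\quad p_{\text{out}}^{\text{cn}}(P_a,R)\leq\delta. \tag{5}$$

The covert throughput $\eta$ is the supremum of $R$ over all feasible pairs, with $\eta=0$ if there are none. This is the maximum in [5, Eq. (17)] whenever that maximum exists.

## III. Covert Communication in Interference-Limited Network

The density and the transmit power of the interferers enter the problem only through

$$s=P_I\lambda_I^{\alpha/2}. \tag{6}$$

The following theorem makes this precise and contains Theorems 1 and 2 of [5].

*Theorem 1:* Consider the interference-limited network, with or without fading. A pair $(P_a,R)$ is feasible for the parameters $(\lambda_I,P_I)$ if and only if $(P_a/s,R)$ is feasible for the parameters $(1,1)$. Consequently, the covert throughput $\eta$ is the same for all $\lambda_I>0$ and $P_I>0$.

*Proof:* See Appendix A. ∎

The theorem explains why the benefit of interference at Willie exactly cancels its cost at Bob. In distribution, changing $\lambda_I$ or $P_I$ multiplies the interference at each receiver by the same constant. Alice can multiply her power by that constant, and Willie can do the same with his threshold. The events in (3) and (4) only compare powers with one another, so their probabilities do not change.

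Note that a dilation of the whole network would also move Bob and Willie relative to each other, so the joint distribution of $\sigma_{v_b}^2/s$ and $\sigma_{v_w}^2/s$ may depend on $\lambda_I$. This causes no difficulty, because each constraint in (5) involves only one receiver. We may therefore dilate about each receiver separately. Note also that the proof does not need the sum in (1) to converge, so the boundary value $\alpha=2$ requires no separate treatment.

## IV. Covert Communication in Interference Network with AWGN

We now add AWGN of known power $\sigma_{z_j}^2\geq 0$ at receiver $j$, so that $\sigma_{v_j}^2$ is replaced by $\sigma_{v_j}^2+\sigma_{z_j}^2$ in (2)–(4). Nothing in this section is used in the proof of Theorem 1.

Here we assume that the fading gains are almost surely positive, that $\alpha>2$, and that $\mathbb{E}[|h_{ij}|^{4/\alpha}]<\infty$. These conditions hold whenever the series expressions of [5] apply.

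### A. Impact of AWGN on Covert Throughput

Let $F_j$ be the distribution function of the interference power at receiver $j$ when $\lambda_I=P_I=1$. For $x\geq 0$, $\beta>0$, and $\nu\geq 0$, define

$$C(x)=\sup_{t>0}\left[F_w(t)-F_w(t-x)\right],\qquad \psi(\beta,\nu)=\mathbb{E}\left[F_b\left(\frac{|h_{ab}|^2}{\beta}-\nu\right)\right]. \tag{7}$$

The function $C$ is the Lévy concentration function of the interference at Willie.

*Proposition 1:* There is a largest $u^*>0$ with $\mathbb{E}[C(u^*|h_{aw}|^2)]\leq\epsilon$. For each $\nu\geq 0$, there is a unique $q(\nu)>0$ with $\psi(q(\nu),\nu)=1-\delta$. The covert throughput is attained and equals

$$\eta=\log_2\left(1+\left(\frac{d_{aw}}{d_{ab}}\right)^{\alpha}u^*\,q\!\left(\frac{\sigma_{z_b}^2}{s}\right)\right). \tag{8}$$

*Proof:* See Appendix B. ∎

Neither $u^*$ nor the function $q$ depends on $\lambda_I$, $P_I$, or the distances. In particular, the interference-limited covert throughput depends on the distances only through the ratio $d_{aw}/d_{ab}$.

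### B. Impact of Network Parameters

In (8), stronger interference acts in the same way as weaker noise at Bob. This leads to the following corollary, whose monotonicity statement is Corollaries 1 and 2 of [5].

*Corollary 1:* If $\sigma_{z_b}^2>0$, then $\eta$ is strictly increasing in $\lambda_I$ and in $P_I$, with or without fading. As $s\to\infty$, it converges to the interference-limited covert throughput.

*Proof:* See Appendix C. ∎

## V. Conclusion and Future Work

We have proved the invariance theorems of [5] by a dilation and a change of the unit of power. The argument needs no expression for the interference distribution and is the same for non-fading and fading channels. With AWGN, it reduces the effect of the network parameters to the single ratio $\sigma_{z_b}^2/(P_I\lambda_I^{\alpha/2})$.

The proof relies on each constraint involving one receiver. For wardens at several fixed locations who combine their observations, the spatial correlation of the interference enters the problem. The dependence of the covert throughput on the density in that setting is a natural subject for further study.

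## Appendix A

## Proof of Theorem 1

Fix $j\in\{b,w\}$, take receiver $j$ as the origin, and let $x_i$ be the location of interferer $i$. By (1) and (6), the normalized interference is

$$I_j:=\frac{\sigma_{v_j}^2}{s}=\sum_{i\in\Phi}|h_{ij}|^2\,\big\|\sqrt{\lambda_I}\,x_i\big\|^{-\alpha}. \tag{9}$$

The points $\sqrt{\lambda_I}\,x_i$ form a PPP of density one. Indeed, their number in a set $B$ is the number of interferers in $B/\sqrt{\lambda_I}$, which is Poisson with mean $\lambda_I\cdot|B|/\lambda_I=|B|$, and disjoint sets give independent counts. These points still carry the i.i.d. gains $|h_{ij}|^2$, and $g_j$ is independent of the points and their gains. Hence, the distribution of $(I_j,g_j)$ does not depend on $\lambda_I$ or $P_I$.

Now write $P_a=sp$ and $\gamma=st$, and divide the inequalities in (3) and (4) by $s$. This gives

$$\bar{\xi}(sp)=1-\mathbb{E}\left[\sup_{t>0}\mathbb{P}\left(I_w\leq t\leq I_w+pg_w\;\middle|\;g_w\right)\right], \tag{10}$$

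$$p_{\text{out}}^{\text{cn}}(sp,R)=\mathbb{P}\left(pg_b<(2^R-1)I_b\right). \tag{11}$$

Neither right-hand side depends on $\lambda_I$ or $P_I$. Thus, $(sp,R)$ is feasible for $(\lambda_I,P_I)$ exactly when $(p,R)$ is feasible for $(1,1)$. The two networks therefore have the same feasible rates, and hence the same $\eta$. ∎

## Appendix B

## Proof of Proposition 1

By Appendix A, $F_j$ is the distribution function of $I_j$. We first check that $I_j$ is finite. Campbell's theorem [8, Sec. 3.2] states that the sum of a nonnegative function $f$ over a Poisson process with mean measure $\mu$ is almost surely finite if $\int\min\{f,1\}\,\mathrm{d}\mu<\infty$. For the process of (location, gain) pairs in (9), this integral equals $\frac{\pi\alpha}{\alpha-2}\mathbb{E}[|h_{ij}|^{4/\alpha}]<\infty$. Hence, $0<I_j<\infty$ almost surely.

Next, we show that $F_j$ is continuous, and strictly increasing wherever it is positive. Let $r_1<r_2<\cdots$ be the distances from the origin to the points of the unit-density PPP. The numbers $\pi r_k^2$ are the arrival times of a unit-rate Poisson process on the half-line. Thus, given $r_2,r_3,\ldots$ and all the gains, $r_1^2$ is uniform on $(0,r_2^2)$.

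Under this conditioning, $I_j=Hr_1^{-\alpha}+J$ with constants $H>0$ and $J<\infty$. The conditional distribution of $I_j$ therefore has no atoms, and its support is the half-line $[Hr_2^{-\alpha}+J,\infty)$. Averaging shows that $F_j$ is continuous. If $F_j(x)>0$ and $y>x$, the conditional distribution function is positive at $x$ with positive probability, and on that event it is strictly larger at $y$. Hence, $F_j(y)>F_j(x)$.

We now consider covertness. As observed in [5, Proposition 3], Willie's noise only shifts his threshold. Put $P_a=su\,d_{aw}^{\alpha}$ and $\gamma=\sigma_{z_w}^2+st$. Values $t\leq 0$ contribute nothing to the supremum because $I_w>0$, so (10) still holds and reads

$$\bar{\xi}=1-\mathbb{E}\left[C\left(u|h_{aw}|^2\right)\right].$$

The function $C$ increases from $C(0)=0$ to the limit $1$, and it is continuous because $F_w$ is uniformly continuous. By bounded convergence, the expectation is likewise a continuous, nondecreasing function of $u$ that runs from $0$ to $1$. Hence, $u^*$ exists, and the covertness constraint is equivalent to $u\leq u^*$.

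For reliability, put $\nu=\sigma_{z_b}^2/s$. Dividing the outage inequality by $s$ gives

$$1-p_{\text{out}}^{\text{cn}}=\psi(\beta,\nu),\qquad\text{where }\ \beta=\frac{2^R-1}{u\,(d_{aw}/d_{ab})^{\alpha}}.$$

By bounded convergence, $\psi$ is continuous, with limits $1$ as $\beta\to 0$ and $0$ as $\beta\to\infty$. It is nonincreasing in each argument. Moreover, if $\psi(\beta,\nu)>0$, then lowering either argument strictly increases $\psi$, because $F_b$ is strictly increasing wherever it is positive. Hence, $q(\nu)$ exists and is unique, and the reliability constraint is equivalent to $\beta\leq q(\nu)$.

The largest feasible rate is obtained with $u=u^*$ and $\beta=q(\nu)$, which gives (8). ∎

## Appendix C

## Proof of Corollary 1

By (6) and (8), it suffices to show that $q$ is strictly decreasing and continuous at $0$. We use the properties of $\psi$ established in Appendix B.

If $0\leq\nu'<\nu$, then $\psi(q(\nu),\nu')>\psi(q(\nu),\nu)=1-\delta$, and hence $q(\nu')>q(\nu)$.

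If $0<\beta<q(0)$, then $\psi(\beta,0)>1-\delta$. By continuity, $\psi(\beta,\nu)>1-\delta$ for all sufficiently small $\nu$, and for these values $\beta<q(\nu)\leq q(0)$. Thus, $q(\nu)\to q(0)$ as $\nu\to 0$. ∎
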